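\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Forms of Unequal Degrees over $C_i$ Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf 0. Introduction}

\bigskip
A field $K$ is called $C_i$ if every form of degree $d\geq 1$ over
$K$ in more than $d^i$ variables has a nontrivial zero. It is called
$C_i'$ if any forms of degrees $d_1,\ldots,d_r$ in more than
$d_1^i+\cdots+d_r^i$ variables have a nontrivial common zero.
Conditions of the second kind go back to Tsen [T]. Whether $C_i$
implies $C_i'$ is a question left open by Lang's paper [L]. Lang and
Nagata ([L], [N]) settled the case of equal degrees. For unequal
degrees, Lang has to assume that for {\it every} $q$ there is a
normic form of order $i$ and degree $q$, that is, a form of degree
$q$ in $q^i$ variables with only the trivial zero. This is a strong
assumption. It fails, for example, as soon as the degrees of all
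finite extensions of $K$ are powers of one prime. We show that a
single prime power degree is enough, and we allow the variables to
have weights.

\bigskip
\noindent {\bf Theorem 0.1.} Let $K$ be a $C_i$ field with $i\geq 1$.
Let $\mathcal N$ be the set of integers $q>1$ such that some finite
extension of $K$ has a normic form of order $i$ and degree $q$.
Suppose $\mathcal N$ contains a prime power, or two multiplicatively
independent integers. Give the variables $x_1,\ldots,x_n$ positive
integer weights $w_1,\ldots,w_n$, and let
$f_1,\ldots,f_r\in K[x_1,\ldots,x_n]$ be weighted homogeneous of
positive degrees $d_1,\ldots,d_r$. If
$$w_1^i+\cdots+w_n^i>d_1^i+\cdots+d_r^i,$$
then $f_1,\ldots,f_r$ have a nontrivial common zero in $K^n$. In
particular, $K$ is $C_i'$.

\bigskip
Normic forms of one prime power degree are supplied by the standard
invariants of a field. This leads to the next theorem. Its first case
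answers the question for all $C_2$ fields of cohomological
dimension $2$.

\bigskip
\noindent {\bf Theorem 0.2.} Let $K$ be a $C_i$ field with $i\geq 1$.
The conclusion of Theorem 0.1 holds in each of the following cases.

(a) $i=2$, and some finite extension of $K$ has nonzero Brauer group.

(b) ${\rm char}\,K\neq 2$, and the cohomological $2$-dimension of $K$
is at least $i$.

(c) ${\rm char}\,K=p>0$, and $[K:K^p]\geq p^i$.

(d) $K$ has a valuation whose value group $\Gamma$ satisfies
$\#(\Gamma/\ell\Gamma)\geq \ell^i$ for some prime $\ell$.

\bigskip
\noindent {\bf Proof.} By Theorem 0.1, it is enough to find a prime
power in $\mathcal N$. In case (a), primary decomposition gives a
central division algebra of prime power degree $q>1$ over a finite
extension of $K$. Its reduced norm is normic of order $2$ and degree
$q$. In case (b), we have $H^i(L,{\bf Z}/2)\neq 0$ for some finite
extension $L$ of $K$ ([Se] I.3.3 and I.4.1). By Voevodsky's theorem
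[V], this group contains a nonzero symbol. The corresponding $i$-fold
Pfister form is anisotropic ([EL]), so $2\in\mathcal N$. In case (c),
take $\sum a_\nu x_\nu^p$ with $p^i$ coefficients linearly
independent over $K^p$. In case (d), take $\sum a_\nu x_\nu^\ell$
with $\ell^i$ coefficients whose values are distinct modulo
$\ell\Gamma$.

\bigskip
Following Kato and Kuzumaki [KK], a field $k$ is called $C_2^0$ if,
over every finite extension of $k$, every hypersurface of degree $d$
in ${\bf P}^{n-1}$ with $n>d^2$ has a zero-cycle of degree one.
Theorem 0.2 shows that their conjecture for $p$-adic fields and for
totally imaginary number fields, which asserts this property, is
equivalent to its version for arbitrary systems.

\bigskip
\noindent {\bf Corollary 0.3.} Let $k$ be a $C_2^0$ field of
characteristic $0$ whose cohomological $\ell$-dimension is $2$ for
every prime $\ell$. Let $X\subset {\bf P}^{n-1}_k$ be defined by
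forms of degrees $d_1,\ldots,d_r$ with $n>d_1^2+\cdots+d_r^2$. Then
$X$ has a zero-cycle of degree one.

\bigskip
Indeed, let $k_\ell$ be the fixed field of a Sylow $\ell$-subgroup of
the absolute Galois group of $k$. A scheme over $k_\ell$ with a
zero-cycle of degree one has a rational point, so $k_\ell$ is $C_2$.
The $\ell$-torsion of its Brauer group is
$H^2(k_\ell,{\bf Z}/\ell)\neq 0$. By Theorem 0.2 (a), $X(k_\ell)$ is
not empty. Thus $X$ has a closed point of degree prime to $\ell$ for
every $\ell$.

\bigskip
Accounts of the Lang--Nagata theorem and of the property $C_i'$ can
be found in [CT], [SW] and [W]. For the familiar $C_i$ fields, the
property $C_i'$ is obtained by running the proof of $C_i$ for
systems. A recent example is Beraldo's theorem [Ber] on nonreal
function fields. Theorem 0.1 uses only the property $C_i$ itself.

We do not settle the question for all fields. When $i=1$, the
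hypothesis on $\mathcal N$ holds whenever $K$ is not algebraically
closed, because some finite extension of $K$ then has an extension of
prime degree. When $i\geq 2$, there remain the fields for which
$\mathcal N$ is empty, or consists of powers of one integer having at
least two prime factors. Nor do we treat the inhomogeneous
polynomials allowed by Tsen. For an arbitrary $C_i$ field, we prove a
bound of the same shape with a correction at one prime. For a prime
$\ell$ and a positive integer $u$, let $u_\ell$ be the largest power
of $\ell$ dividing $u$.

\bigskip
\noindent {\bf Theorem 0.4.} Let $K$ be a $C_i$ field and let $Q>1$
be an integer. There exist a prime $\ell$ dividing $Q$ and real
numbers $\beta,\gamma\geq 0$ such that the function
$$\chi(u)=u^\beta u_\ell^{\,\gamma}$$
satisfies $\chi(Q)\leq Q^i$ and has the following property. Weighted
homogeneous polynomials over $K$, whose weights $w_1,\ldots,w_n$ and
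degrees $d_1,\ldots,d_r$ all divide a power of $Q$, have a nontrivial
common zero whenever
$$\chi(w_1)+\cdots+\chi(w_n)>\chi(d_1)+\cdots+\chi(d_r).$$
In particular, forms whose degrees $d_1,\ldots,d_r$ are powers of one
integer have a nontrivial common zero if there are more than
$d_1^i+\cdots+d_r^i$ variables.

\bigskip
\noindent {\bf Acknowledgements.} The proof treats the least ratio of
equations to variables in an anisotropic system of degree $d$ as a
seminorm of the integer $d$, and classifies such seminorms in the
manner of Ostrowski's theorem. It borrows several ideas. Substituting
systems into one another is the method of Artin, Lang and Nagata.
Products of anisotropic forms of coprime degrees were used by Ax [A].
Lemmas 1.2 and 1.3 adapt the usual procedures for making a seminorm
multiplicative ([BGR] 1.3.2, [B] 1.2 and 1.3). The search for
monotone characters of a preordered semiring follows Strassen [St].

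\bigskip
\bigskip
\centerline{\bf 1. Proof of the Theorems}

\bigskip
We fix the field $K$ and set up some notation. A {\it type} is a
nonempty formal sum $[u_1]+\cdots+[u_m]$, where the $u_j$ are
positive integers. Types are added formally and multiplied by the
rule $[u][v]=[uv]$. A system of polynomials is {\it anisotropic} if
$0$ is its only common zero over $K$. We write
$$[w_1]+\cdots+[w_n]\preceq [d_1]+\cdots+[d_r]$$
if there is an anisotropic system of weighted homogeneous polynomials
of degrees $d_1,\ldots,d_r$ in variables of weights
$w_1,\ldots,w_n$. The zero polynomial is allowed in any degree.

The relation $\preceq$ is transitive, because the polynomials of one
system can be substituted for the variables of another. Two relations
can be added, by using disjoint sets of variables. A relation can be
multiplied by $[u]$, by multiplying all weights and degrees by $u$.
It follows that $a\preceq b$ and $a'\preceq b'$ imply
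$aa'\preceq ba'\preceq bb'$. In particular,
\begin{equation}
a\preceq b\quad\hbox{implies}\quad a^k\preceq b^k
\quad\hbox{for all } k\geq 1.
\end{equation}
For a positive integer $d$, define
$$\tau(d)=\inf\Bigl\{\frac rn\;\Big|\; n[1]\preceq r[d]\Bigr\}.$$
The Lang--Nagata theorem ([N] Theorem 1a) states that over a $C_i$
field, $r$ forms of the same degree $d$ in more than $rd^i$ variables
have a nontrivial common zero. So if $K$ is $C_i$, we have
\begin{equation}
\tau(d)\geq d^{-i}\quad\hbox{for all } d.
\end{equation}

Call a function $\sigma$ from the positive integers to the interval
$[0,1]$ {\it admissible} if it satisfies the following two
conditions.

\medskip
(A) We have $\sigma(1)=1$, and for all $u$ and $v$,
$$\sigma(uv)\leq\sigma(u)\sigma(v),\qquad
\sigma(u+v)\leq\sigma(u)+\sigma(v).$$

(B) If $\sum_\nu[w_\nu]\preceq\sum_j[d_j]$, if $D$ is a common
multiple of the $d_j$, and if $t_\nu>\sigma(w_\nu)$ are real numbers,
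then
$$\sigma(D)\sum_\nu \frac1{t_\nu}\leq\sum_j\sigma(D/d_j).$$

\noindent We say $\sigma$ is {\it power-multiplicative} if
$\sigma(u^k)=\sigma(u)^k$ for all $u$ and $k$. We say an integer $m$
is {\it multiplicative for} $\sigma$ if
$\sigma(mu)=\sigma(m)\sigma(u)$ for all $u$.

\bigskip
\noindent {\bf Lemma 1.1.} The function $\tau$ is admissible.

\bigskip
\noindent {\bf Proof.} The form $x^d$ shows that $\tau(d)\leq 1$, and
$\tau(1)=1$ by linear algebra. Suppose $n[1]\preceq r[u]$ and
$n'[1]\preceq r'[v]$. Multiplying these relations gives
$nn'[1]\preceq rr'[uv]$. Hence $\tau(uv)\leq\tau(u)\tau(v)$.

Adding copies of the same two relations, we get an anisotropic system
$f_1,\ldots,f_{n'r}$ of degree $u$ and an anisotropic system
$g_1,\ldots,g_{nr'}$ of degree $v$ in the same $nn'$ variables. For
any nonzero $x\in K^{nn'}$, the product
$$\Bigl(\sum_j f_j(x)T^{j-1}\Bigr)\Bigl(\sum_j g_j(x)T^{j-1}\Bigr)$$
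is a nonzero element of $K[T]$. So its $n'r+nr'-1$ coefficients form
an anisotropic system of degree $u+v$. This gives
$\tau(u+v)\leq r/n+r'/n'$, and (A) follows.

To prove (B), let $\epsilon>0$. Choose relations
$$n_\nu[1]\preceq R[w_\nu],\qquad M[1]\preceq s_j[D/d_j]$$
with
$$\frac{R}{n_\nu}<t_\nu,\qquad \frac{s_j}{M}<\tau(D/d_j)+\epsilon.$$
We can take the same $R$ for all $\nu$ and the same $M$ for all $j$,
since adding copies of a relation does not change its ratio. We have
$M[d_j]\preceq s_j[D]$, and therefore
$$M\Bigl(\sum_\nu n_\nu\Bigr)[1]\preceq MR\sum_\nu[w_\nu]
\preceq MR\sum_j[d_j]\preceq R\Bigl(\sum_j s_j\Bigr)[D].$$
It follows that
$$\tau(D)\sum_\nu\frac1{t_\nu}\leq\tau(D)\sum_\nu\frac{n_\nu}{R}
\leq\sum_j\frac{s_j}{M}\leq\sum_j\bigl(\tau(D/d_j)+\epsilon\bigr).$$
Letting $\epsilon\to 0$, we obtain (B).

\bigskip
\noindent {\bf Lemma 1.2.} If $\sigma$ is admissible, then
$$\widehat\sigma(u)=\lim_{k\to\infty}\sigma(u^k)^{1/k}$$
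is admissible and power-multiplicative, and
$\widehat\sigma\leq\sigma$.

\bigskip
\noindent {\bf Proof.} The sequence $\sigma(u^k)$ is
submultiplicative, so the limit exists and equals
$\inf_k\sigma(u^k)^{1/k}$. It is immediate that
$\widehat\sigma\leq\sigma$, that $\widehat\sigma(1)=1$, that
$\widehat\sigma(uv)\leq\widehat\sigma(u)\widehat\sigma(v)$, and that
$\widehat\sigma$ is power-multiplicative.

Let $u_1,\ldots,u_m$ be positive integers and let
$c_j>\widehat\sigma(u_j)$. For each $j$, the sequence
$\sigma(u_j^k)/c_j^k$ is bounded. Collecting the factors with the
same index, we find a constant $C$, independent of $k$, such that
\begin{equation}
\sigma(u_{j_1}\cdots u_{j_k})<C\,c_{j_1}\cdots c_{j_k}
\end{equation}
for all indices $j_1,\ldots,j_k$.

Expand $(u_1+u_2)^k$ as a sum of $2^k$ products. By (A) and (3), we
have
$$\sigma((u_1+u_2)^k)\leq C(c_1+c_2)^k.$$
Taking $k$-th roots and letting $k\to\infty$ gives
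$\widehat\sigma(u_1+u_2)\leq c_1+c_2$. So $\widehat\sigma$
satisfies (A).

Now suppose $\sum_\nu[w_\nu]\preceq\sum_j[d_j]$. Let $D$ be a common
multiple of the $d_j$, let $t_\nu>\widehat\sigma(w_\nu)$, and let
$c_j>\widehat\sigma(D/d_j)$. By (1), we have
$$\sum_{\nu_1,\ldots,\nu_k}[w_{\nu_1}\cdots w_{\nu_k}]\preceq
\sum_{j_1,\ldots,j_k}[d_{j_1}\cdots d_{j_k}].$$
Apply (B) for $\sigma$ to this relation and the common multiple
$D^k$. Using (3) both for the $w_\nu$ and for the $D/d_j$, we get
$$\sigma(D^k)\cdot\frac1C\Bigl(\sum_\nu\frac1{t_\nu}\Bigr)^k
\leq C\Bigl(\sum_j c_j\Bigr)^k$$
with $C$ independent of $k$. Take $k$-th roots, let $k\to\infty$, and
then let each $c_j$ decrease to $\widehat\sigma(D/d_j)$. This gives
(B) for $\widehat\sigma$.

\bigskip
\noindent {\bf Lemma 1.3.} Let $\sigma$ be admissible and
power-multiplicative, and let $s$ be a positive integer with
$\sigma(s)>0$. Then
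$$\sigma_s(u)=\lim_{k\to\infty}\frac{\sigma(s^ku)}{\sigma(s)^k}$$
is admissible and power-multiplicative, and $\sigma_s\leq\sigma$.
Moreover:

(a) If $m=s$, or if $m$ is multiplicative for $\sigma$, then $m$ is
multiplicative for $\sigma_s$ and $\sigma_s(m)=\sigma(m)$.

(b) If $\sigma(u)\geq u^{-i}$ for all $u$ and $\sigma(s)=s^{-i}$,
then $\sigma_s(u)\geq u^{-i}$ for all $u$.

\bigskip
\noindent {\bf Proof.} By (A), the sequence defining $\sigma_s(u)$ is
nonincreasing. So it converges, and $\sigma_s\leq\sigma$. We have
$\sigma(s^k)=\sigma(s)^k$ and
\begin{align*}
\sigma(s^{2k}uv)&\leq\sigma(s^ku)\,\sigma(s^kv),\\
\sigma(s^k(u+v))&\leq\sigma(s^ku)+\sigma(s^kv),\\
\sigma(s^{km}u^m)&=\sigma(s^ku)^m.
\end{align*}
Dividing by the appropriate powers of $\sigma(s)$ and passing to the
limit, we see that $\sigma_s$ satisfies (A) and is
power-multiplicative.

Suppose $\sum_\nu[w_\nu]\preceq\sum_j[d_j]$. Let $D$ be a common
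multiple of the $d_j$, and let $t_\nu>\sigma_s(w_\nu)$. For large $k$
we have $\sigma(s)^kt_\nu>\sigma(s^kw_\nu)$. Apply (B) for $\sigma$
to the relation $\sum_\nu[s^kw_\nu]\preceq\sum_j[s^kd_j]$ and the
common multiple $s^{2k}D$. After division by $\sigma(s)^k$, the
result is
$$\frac{\sigma(s^{2k}D)}{\sigma(s)^{2k}}\sum_\nu\frac1{t_\nu}
\leq\sum_j\frac{\sigma(s^kD/d_j)}{\sigma(s)^k}.$$
In the limit, this is (B) for $\sigma_s$.

In both cases of (a), the definition gives
$\sigma_s(mu)=\sigma(m)\sigma_s(u)$ for all $u$, and taking $u=1$
gives $\sigma_s(m)=\sigma(m)$. Under the assumptions of (b), every
term of the sequence defining $\sigma_s(u)$ is at least
$(s^ku)^{-i}s^{ki}=u^{-i}$.

\bigskip
\noindent {\bf Lemma 1.4.} Let $\sigma$ be admissible and
power-multiplicative. Let $p$ and $p'$ be distinct primes, and let
$\beta\geq 0$. If $\sigma(p)\leq p^{-\beta}$ and
$\sigma(p')\leq p'^{-\beta}$, then $\sigma(u)\leq u^{-\beta}$ for
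every positive integer $u$.

\bigskip
\noindent {\bf Proof.} We may assume $\beta>0$. Fix $\theta$ with
$0<\theta<\beta$. For a real number $X>1$, let $A$ be the power of
$p$ in $[X,pX)$, let $B$ be the power of $p'$ in $[X,p'X)$, and put
$S=A+B$. Then $\sigma(A)$ and $\sigma(B)$ are at most $X^{-\beta}$.
Since $S\leq (p+p')X$, we can fix $X$ so large that
$$2X^{-\beta}(2S)^\theta\leq 1.$$
Put $C=(2S^2)^\theta$. We show by induction on $u$ that
\begin{equation}
\sigma(u)\leq Cu^{-\theta}.
\end{equation}
For $u\leq 2S^2$, this holds because $\sigma(u)\leq 1$. Let $u>2S^2$.
As $A$ and $B$ are coprime, we can write $u=Ax+By$ with integers $x$
and $y$. Replacing $(x,y)$ by $(x+B,y-A)$ increases $x-y$ by $S$, so
we may assume $0\leq x-y<S$. Then $y\leq u/S\leq x$, and hence
$$x\geq y>\frac uS-S>\frac{u}{2S}.$$
In particular, $x$ and $y$ are positive, so both are smaller than
$u$. By (A) and the induction hypothesis,
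$$\sigma(u)\leq\sigma(A)\sigma(x)+\sigma(B)\sigma(y)
\leq 2X^{-\beta}C\Bigl(\frac{u}{2S}\Bigr)^{-\theta}
\leq Cu^{-\theta}.$$
This establishes (4). Applying it to $u^k$ gives
$\sigma(u)\leq C^{1/k}u^{-\theta}$ for all $k$. Thus
$\sigma(u)\leq u^{-\theta}$, and it remains to let $\theta\to\beta$.

\bigskip
For an integer $Q>1$, let $\langle Q\rangle$ be the set of positive
integers dividing a power of $Q$. A {\it valid character} on
$\langle Q\rangle$ is a function
$\chi:\langle Q\rangle\to{\bf R}_{>0}$ such that
$\chi(uv)=\chi(u)\chi(v)$, and such that
$$\sum_\nu\chi(w_\nu)\leq\sum_j\chi(d_j)$$
whenever $\sum_\nu[w_\nu]\preceq\sum_j[d_j]$ with all $w_\nu$ and
$d_j$ in $\langle Q\rangle$.

\bigskip
\noindent {\bf Lemma 1.5.} Let $\sigma$ be admissible and
power-multiplicative, and let $Q>1$ satisfy $\sigma(Q)>0$. There
exist a prime $\ell$ dividing $Q$ and real numbers
$\beta,\gamma\geq 0$ such that $\chi(u)=u^\beta u_\ell^{\,\gamma}$ is
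a valid character on $\langle Q\rangle$, and such that
$$\chi(m)=\frac{1}{\sigma(m)}$$
for $m=Q$ and for every $m\in\langle Q\rangle$ which is
multiplicative for $\sigma$.

\bigskip
\noindent {\bf Proof.} Apply Lemma 1.3 first with $s=Q$, and then
successively with $s$ equal to each prime $p$ dividing $Q$. This is
legitimate. By Lemma 1.3 (a), the value at $Q$ remains $\sigma(Q)$ at
every step. By (A), the value at $p$ is at least the value at $Q$, so
it is positive. We arrive at an admissible power-multiplicative
function $\sigma'$ for which every prime dividing $Q$ is
multiplicative. It agrees with $\sigma$ at $Q$ and at every integer
which is multiplicative for $\sigma$.

For $u\in\langle Q\rangle$, put $\chi(u)=1/\sigma'(u)$. Then
$\chi(uv)=\chi(u)\chi(v)$. Given a relation
$\sum_\nu[w_\nu]\preceq\sum_j[d_j]$ with entries in
$\langle Q\rangle$, apply (B) with $D=\prod_j d_j$, and let $t_\nu$
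decrease to $\sigma'(w_\nu)$. We get
$$\sigma'(D)\sum_\nu\chi(w_\nu)\leq\sum_j\sigma'(D/d_j)
=\sigma'(D)\sum_j\chi(d_j).$$
Since $\sigma'(D)>0$, the character $\chi$ is valid.

For each prime $p$ dividing $Q$, write $\chi(p)=p^{e_p}$ with
$e_p\geq 0$. Choose $\ell$ so that $e_\ell$ is largest. If $Q$ has no
other prime factor, take $\beta=e_\ell$ and $\gamma=0$. Otherwise,
let $\beta=e_{p'}$ be the largest of the $e_p$ with $p\neq\ell$.
Lemma 1.4, applied to $\sigma'$ and the primes $\ell$ and $p'$, shows
that $e_p\geq\beta$ for all $p$ dividing $Q$. Hence $e_p=\beta$ for
all $p\neq\ell$, and we take $\gamma=e_\ell-\beta$.

\bigskip
\noindent {\bf Lemma 1.6.} Let $\chi$ be a valid character on
$\langle Q\rangle$ such that $\chi(p)\leq p^i$ for every prime $p$
dividing $Q$. Then $u\mapsto u^i$ is a valid character on
$\langle Q\rangle$.

\bigskip
\noindent {\bf Proof.} For $m\in\langle Q\rangle$, put
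$$g(m)=\frac{m^i}{\chi(m)}\prod_{p|m}
\Bigl(1-\frac{\chi(p)}{p^i}\Bigr).$$
Then $g(m)\geq 0$, and M\"obius inversion gives
$$u^i=\chi(u)\sum_{m|u}g(m)\quad\hbox{for all }
u\in\langle Q\rangle.$$
Take an anisotropic system with weights $w_\nu$ and degrees $d_j$ in
$\langle Q\rangle$. Fix $m\in\langle Q\rangle$, and set equal to zero
all variables whose weight is not divisible by $m$. The polynomials
whose degree is not divisible by $m$ then vanish identically. So if
any variables remain, the other polynomials form an anisotropic
system in them. In either case, we have
$$\sum_{\nu:\,m|w_\nu}\chi(w_\nu)\leq\sum_{j:\,m|d_j}\chi(d_j).$$
Multiplying by $g(m)$ and summing over $m$, we obtain
$\sum_\nu w_\nu^i\leq\sum_j d_j^i$.

\bigskip
We can now prove Theorem 0.1. By Lemmas 1.1 and 1.2, the function
$\widehat\tau$ is admissible and power-multiplicative. By (2), we
have $\widehat\tau(u)\geq u^{-i}$ for all $u$.

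Let $q\in\mathcal N$, and take a normic form of order $i$ and degree
$q$ over a finite extension $L$ of $K$. Expand its variables and its
value in a basis of $L$ over $K$. We obtain an anisotropic system
over $K$ of $[L:K]$ forms of degree $q$ in $[L:K]q^i$ variables. So
$\tau(q)\leq q^{-i}$, and hence $\widehat\tau(q)=q^{-i}$.

Choose $q_1,q_2\in\mathcal N$ which are either multiplicatively
independent, or equal to the same prime power. Apply Lemma 1.3 to
$\widehat\tau$ with $s=q_1$. The resulting function lies between
$u^{-i}$ and $\widehat\tau(u)$, so its value at $q_2$ is still
$q_2^{-i}$. Apply Lemma 1.3 to it with $s=q_2$. We get an admissible
power-multiplicative function $\sigma$ for which $q_1$ and $q_2$ are
multiplicative, and which satisfies
$$\sigma(q_1)=q_1^{-i},\qquad \sigma(q_2)=q_2^{-i},\qquad
\sigma(u)\geq u^{-i}\quad\hbox{for all } u.$$

Suppose $f_1,\ldots,f_r$ have no nontrivial common zero. Put
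$$Q=q_1q_2\,w_1\cdots w_n\,d_1\cdots d_r.$$
Lemma 1.5 gives a prime $\ell$ dividing $Q$ and a valid character
$\chi(u)=u^\beta u_\ell^{\,\gamma}$ on $\langle Q\rangle$, with
$\beta,\gamma\geq 0$, such that
\begin{equation}
\chi(q_1)=q_1^i,\qquad \chi(q_2)=q_2^i,\qquad \chi(Q)\leq Q^i.
\end{equation}
We claim that $\beta+\gamma=i$. The inequality in (5) shows that
$\beta\leq i$. If $\beta=i$, it also shows that
$Q_\ell^{\,\gamma}\leq 1$, so $\gamma=0$ and the claim holds. Suppose
$\beta<i$. For $j=1,2$, let $a_j$ be the exponent of $\ell$ in $q_j$.
The equalities in (5) say that
$$(i-\beta)\log q_j=\gamma\, a_j\log\ell.$$
Thus $a_1$ and $a_2$ are positive, and $q_1^{a_2}=q_2^{a_1}$. So
$q_1$ and $q_2$ are multiplicatively dependent. By our choice, $q_1$
is then a prime power. It is divisible by $\ell$, so
$q_1=\ell^{a_1}$ and $i-\beta=\gamma$. The claim is proved.

It follows that $\chi(p)\leq p^i$ for every prime $p$ dividing $Q$.
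By Lemma 1.6, we have
$$w_1^i+\cdots+w_n^i\leq d_1^i+\cdots+d_r^i,$$
contrary to the hypothesis. Theorem 0.1 is proved.

\bigskip
We turn to Theorem 0.4. As above, $\widehat\tau$ is admissible and
power-multiplicative, and $\widehat\tau(Q)\geq Q^{-i}>0$ by (2).
Lemma 1.5 applied to $\widehat\tau$ gives a valid character
$\chi(u)=u^\beta u_\ell^{\,\gamma}$ on $\langle Q\rangle$ with
$$\chi(Q)=\frac{1}{\widehat\tau(Q)}\leq Q^i.$$
The validity of $\chi$ is exactly the property asserted in the
theorem. Finally, if all the weights are $1$ and all the $d_j$ are
powers of $Q$, then $\chi(w_\nu)=1$ and $\chi(d_j)\leq d_j^i$. This
gives the last assertion, and Theorem 0.4 is proved.

\bigskip
\bigskip
\noindent {\bf References.}

\bigskip
\noindent [A] J. Ax, {\it A Field of Cohomological Dimension 1 Which
Is Not $C_1$}, Bull. Amer. Math. Soc. 71 (1965), 717.

\bigskip
\noindent [B] V. Berkovich, {\it Spectral Theory and Analytic
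Geometry over Non-Archimedean Fields}, Mathematical Surveys and
Monographs 33, Amer. Math. Soc. 1990.

\bigskip
\noindent [Ber] D. Beraldo, {\it Forms over Nonreal Function Fields},
arXiv:2612.04301.

\bigskip
\noindent [BGR] S. Bosch, U. G\"untzer and R. Remmert, {\it
Non-Archimedean Analysis}, Springer-Verlag 1984.

\bigskip
\noindent [CT] J.-L. Colliot-Th\'el\`ene, {\it Vari\'et\'es Presque
Rationnelles, leurs Points Rationnels et leurs
D\'eg\'en\'erescences}, arXiv:0809.1386.

\bigskip
\noindent [EL] R. Elman and T. Y. Lam, {\it Pfister Forms and
$K$-Theory of Fields}, J. Algebra 23 (1972), 181-213.

\bigskip
\noindent [KK] K. Kato and T. Kuzumaki, {\it The Dimension of Fields
and Algebraic $K$-Theory}, J. Number Theory 24 (1986), 229-244.

\bigskip
\noindent [L] S. Lang, {\it On Quasi Algebraic Closure}, Ann. of
Math. 55 (1952), 373-390.

\bigskip
\noindent [N] M. Nagata, {\it Note on a Paper of Lang Concerning
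Quasi Algebraic Closure}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 30
(1957), 237-241.

\bigskip
\noindent [Se] J.-P. Serre, {\it Galois Cohomology}, Springer-Verlag
1997.

\bigskip
\noindent [St] V. Strassen, {\it The Asymptotic Spectrum of Tensors},
J. Reine Angew. Math. 384 (1988), 102-152.

\bigskip
\noindent [SW] C. V. Spencer and T. D. Wooley, {\it Diophantine
Inequalities and Quasi-Algebraically Closed Fields}, arXiv:1004.3245.

\bigskip
\noindent [T] C. Tsen, {\it Zur Stufentheorie der
Quasi-algebraisch-Abgeschlossenheit kommutativer K\"orper}, J.
Chinese Math. Soc. 1 (1936), 81-92.

\bigskip
\noindent [V] V. Voevodsky, {\it Motivic Cohomology with
${\bf Z}/2$-Coefficients}, Publ. Math. IHES 98 (2003), 59-104.

\bigskip
\noindent [W] O. Wittenberg, {\it La Connexit\'e Rationnelle en
Arithm\'etique}, arXiv:1003.1659.

\end{document}
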